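\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{goal}{Goal}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\DynFO}{\mathrm{DynFO}}
\newcommand{\DynQF}{\mathrm{DynQF}}
\newcommand{\DynCQ}{\mathrm{DynCQ}}
\newcommand{\DynCQn}{\mathrm{DynCQ}^{\neg}}
\newcommand{\DynS}[1]{\mathrm{Dyn}\Sigma_{#1}}
\newcommand{\W}[1]{\mathrm{W}[#1]}
\newcommand{\AW}[1]{\mathrm{AW}[\mathrm{#1}]}
\newcommand{\poly}{/\mathrm{poly}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Col}{\textsc{ColourReach}}
\newcommand{\Alt}{\textsc{AltReach}}
\newcommand{\Dom}{\textsc{Dom}}
\newcommand{\Eval}{\textsc{Eval}}

\title{Dynamic Quantifier Alternation: All or Nothing}
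\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeume and Schwentick left open whether conjunctive queries, conjunctive queries with negation and first-order logic differ as update languages, and whether quantifier alternation yields a strict hierarchy inside $\DynFO$. We prove that only two answers to the second question are possible. Either every level of the hierarchy is strict, or conjunctive queries with negation already maintain all of $\DynFO$. In particular, $\DynCQ=\DynCQn$ implies $\DynCQ=\DynFO$. The proof assigns to each query a real number, its amortised alternation rate, and shows that rates can be rescaled. The same method turns a lower bound against $\DynCQn$ for any polynomial-time query into a lower bound against $\DynFO$.

These results are unconditional. We then obtain the separations themselves from static hypotheses. The hierarchy is strict unless all circuits of superlinear depth can be sped up, for example those for repeated modular squaring. The classes $\DynQF$, $\DynCQ$ and $\DynCQn$ are distinct unless $\W2\subseteq\W1\poly$. A natural logspace query lies outside $\DynFO$ unless $\AW{SAT}\subseteq\AW{*}\poly$. All results allow arbitrary initialization and auxiliary relations of any arity.
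\end{abstract}

\section{Introduction}

A dynamic program keeps the answer to a query up to date while tuples are inserted into and deleted from a database. It stores auxiliary relations and redefines them by logical formulas after each modification. The queries for which first-order formulas suffice form the class $\DynFO$ of Patnaik and Immerman \cite{PI}. This class contains, for instance, reachability in directed graphs \cite{DKMSZ}. No polynomial-time query has been proved to lie outside it.

One route towards lower bounds is to restrict the update formulas. Zeume and Schwentick \cite{ZS} showed that many restrictions lead to the same class. Above the quantifier-free relational programs, they were left with the chain
\[
\DynQF\subseteq\DynCQ\subseteq\DynCQn=\DynS1\subseteq\DynS2\subseteq\dots\subseteq\DynFO .
\]
They asked whether $\DynCQ$, $\DynCQn$ and $\DynFO$ differ, and whether the classes $\DynS i$ form a strict hierarchy. The static hierarchy theorems do not settle this. Every first-order query is in $\DynCQn$, since its quantifiers can be evaluated over several modifications \cite{ZS}.

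We pursue two goals.

\begin{goal}
Determine which of the inclusions in this chain are strict.
\end{goal}

\begin{goal}
Find out what lower bounds for the fragments say about $\DynFO$ itself, and identify simple queries that should not be in $\DynFO$.
\end{goal}

\paragraph{Contributions.}
Table~\ref{tab} gives an overview. The following results need no hypothesis.
\begin{itemize}
\item The alternation hierarchy is strict at every level, or it collapses to its first level. Thus an equality between two adjacent levels propagates \emph{downwards} as well as upwards. Moreover, $\DynCQ=\DynCQn$ implies $\DynCQ=\DynFO$.
\item If all logspace queries are in $\DynFO$, then they are all in $\DynCQn$, and likewise for polynomial time. So the general lower bound problem for $\DynFO$ is equivalent to the one for existential updates.
\item Absolute semantics and $\Delta$-semantics agree on every level $\DynS i$. This was known for $i=1$, and the case of alternating quantifiers was left open in \cite{ZS}.
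\end{itemize}
We do not prove any separation unconditionally. Indeed, we show that separating $\DynCQn$ from $\DynFO$ would place alternating reachability outside $\DynFO$. We do obtain all separations in the chain from hypotheses that do not mention dynamic computation.
\begin{itemize}
\item The alternation hierarchy is strict if some function in NC is inherently sequential under iteration. This is a worst-case form of the assumption behind time-lock puzzles.
\item We have $\DynQF\subsetneq\DynCQ\subsetneq\DynCQn$ unless $\W2\subseteq\W1\poly$.
\item Undirected reachability along edges of selected colours is not in $\DynFO$ unless $\AW{SAT}\subseteq\AW{*}\poly$.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
Assumption & Dynamic consequence & Static consequence\\\hline
$\DynQF=\DynCQ$ & & $\W2\subseteq\W1\poly$\\
$\DynCQ=\DynCQn$ & $\DynCQ=\DynFO$ & $\W t\subseteq\W1\poly$ for all $t$\\
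$\DynS i=\DynS{i+1}$, some $i$ & $\DynCQn=\DynFO$ & parallel speed-up\\
$\Col\in\DynFO$ & $\mathrm L\poly\subseteq\DynCQn$ & $\AW{SAT}\subseteq\AW{*}\poly$\\
$\Alt\in\DynFO$ & $\mathrm P\poly=\DynCQn$ & $\AW{P}\subseteq\AW{*}\poly$
\end{tabular}
\caption{Consequences of the possible collapses.}\label{tab}
\end{table}

\paragraph{Choice of setting.}
We work in the setting of \cite{ZS}. The domain is finite and fixed, the initial database is arbitrary, and the auxiliary relations are initialized by an arbitrary mapping. No arity bound is imposed. A lower bound in this setting concerns maintenance alone, and it also applies to programs with weaker initialization.

\paragraph{Related work.}
Known unconditional lower bounds restrict, for example, the arity of the auxiliary relations \cite{DS}, or forbid both quantifiers and auxiliary functions \cite{GMS,VZ}. Barloy et al.\ \cite{BTVZ} recently studied low levels of the alternation hierarchy for regular languages and unary auxiliary relations. Conditional lower bounds on the \emph{work} of $\DynFO$-programs appear in \cite{SSTVZ}, and parameterized extensions of $\DynFO$ in \cite{SSVZK}.

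We build on several earlier ideas. Miltersen et al.\ \cite{MSVT} and Patnaik and Immerman \cite{PI} used polynomially many copies of an input to give a dynamic program more time. They also showed that coloured and alternating reachability problems are complete under reductions that translate each modification into few modifications. We use a constant number of copies and keep track of the constants in such reductions. Our machines are modelled on the correspondence between first-order logic and parallel computation \cite{Imm}. Preparing for all short futures is the \emph{squirrel technique} of \cite{ZS}. Starting a new computation at every step is part of the \emph{muddling} technique of \cite{DMSVZ}.

\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:hierarchy} proves the dichotomy and the result on $\Delta$-semantics. Section~\ref{sec:transfer} transfers lower bounds from $\DynCQn$ to $\DynFO$. Section~\ref{sec:sep} contains the conditional separations, and Section~\ref{sec:discussion} concludes.

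\section{Dynamic setting}\label{sec:setting}

We identify a domain of size $n$ with $[n]=\{1,\dots,n\}$. A \emph{fact} is an expression $R(\vec a)$, where $R$ belongs to the input schema and $\vec a$ is a tuple over $[n]$. A database is a set of facts. A \emph{query} is an isomorphism-invariant mapping from databases to relations of a fixed arity. A \emph{modification} inserts or deletes one fact. \emph{Toggling} a set $B$ of facts turns $D$ into the symmetric difference $D\triangle B$.

\begin{definition}(Dynamic program)
A \emph{dynamic program} consists of an auxiliary schema with a designated query symbol, an initialization mapping from databases to auxiliary databases, and an update formula $\phi^R_\delta(\vec u;\vec x)$ for each auxiliary symbol $R$ and each kind $\delta$ of modification. After the modification $\delta(\vec a)$, the relation $R$ consists of the tuples $\vec b$ for which $\phi^R_\delta(\vec a;\vec b)$ held in the previous state. The program \emph{maintains} $\Q$ if, for all initial databases and all sequences of modifications, the query symbol holds the current answer to $\Q$.
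\end{definition}

Under \emph{$\Delta$-semantics} a program instead has two mutually exclusive formulas, which define the tuples to be added to and removed from $R$. An auxiliary relation that depends only on the domain and never changes is called \emph{built-in}.

For a class $\mathcal C$ of formulas, $\mathrm{Dyn}\mathcal C$ and $\Delta\text{-}\mathrm{Dyn}\mathcal C$ are the classes of queries maintainable with update formulas from $\mathcal C$ under the two semantics. Here CQ denotes existentially quantified conjunctions of atoms, UCQ their unions, and $\mathrm{CQ}^\neg$ the extension of CQ by negated atoms. For $i\ge1$, the class $\Sigma_i$ consists of the prenex formulas with $i$ alternating, possibly empty, quantifier blocks, the first one existential. The class $\Pi_i$ is its dual. Programs for $\DynQF$ are quantifier-free but may use auxiliary functions. Clearly $\DynQF$ is closed under complement.

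\begin{theorem}[{\cite[Theorems 3.1, 3.2, 3.12, Corollary 5.2, Lemma 4.6]{ZS}}]\label{thm:known}
We have $\DynCQn=\DynS1$ and $\DynQF\subseteq\DynCQ=\mathrm{DynUCQ}$. Every first-order query is in $\DynCQn$. Further, $\DynS i\subseteq\Delta\text{-}\DynS i$ for all $i$.
\end{theorem}

On one-element domains every query is quantifier-free definable, and a built-in bit can select this definition. When constructing $\Sigma_i$-programs we therefore assume $n\ge2$. Then polynomially many objects can be encoded by tuples of a fixed length.

Circuits have negation gates and unbounded fan-in conjunction and disjunction gates. Their size is the number of gates, including inputs. Logarithms are to base two.

\section{The alternation hierarchy}\label{sec:hierarchy}

The main result of this section is the following dichotomy.

\begin{theorem}\label{thm:main}
Exactly one of the following statements holds.
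\begin{enumerate}
\item $\DynCQn=\DynFO$.
\item $\DynCQ\subsetneq\DynCQn\subsetneq\DynS2\subsetneq\DynS3\subsetneq\cdots$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $\DynS i=\DynS{i+1}$ for some $i\ge1$, then $\DynCQn=\DynFO$. If $\DynCQ=\DynCQn$, then $\DynCQ=\DynFO$.
\end{corollary}

Along the way we settle the question about the two semantics.

\begin{theorem}\label{thm:delta}
For every $i\ge1$ we have $\Delta\text{-}\DynS i=\DynS i$.
\end{theorem}

The idea is to measure alternation per modification \emph{on average}. This gives a real number $\rho(\Q)$, and we show that it determines the level of $\Q$ up to one. We then introduce two operations on queries. \emph{Duplication} makes a positive rate small but keeps it positive. \emph{Packing} multiplies a rate by any given integer. A single query of positive rate therefore yields queries with rates between any two consecutive integers.

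\subsection{The rate of a query}

We use a parallel machine in which only aggregation is charged. For domain size $n$, its \emph{memory} consists of polynomially many cells. Each cell holds a natural number bounded by a polynomial in $n$. There are two kinds of steps, and both act on all cells simultaneously.
\begin{itemize}
\item In a \emph{lookup}, each cell receives the value of its own decision tree of constant depth. An inner node of the tree reads a cell and branches on its content.
\item In a \emph{maximum step}, each cell $z$ receives the maximum of the cells in a fixed nonempty set $A_z$.
\end{itemize}
A \emph{routine of cost $a$} is a sequence $L_0M_1L_1\cdots M_aL_a$ of lookups $L_j$ and maximum steps $M_j$. The identity is a step of both kinds, and two successive lookups form one lookup. Hence routines can be padded to a larger cost, and concatenation adds costs.

\begin{definition}(Machine, rate)
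Let $a\ge0$ and $q\ge1$ be integers. An \emph{$(a,q)$-machine} for $\Q$ provides, for every $n\ge2$,
\begin{itemize}
\item an initial memory for each database over $[n]$,
\item a routine of cost $a$ for each \emph{batch}, that is, each set of at most $q$ facts, and
\item an output cell for each tuple of the arity of $\Q$.
\end{itemize}
The polynomial bounds and the depth of the decision trees depend only on the machine. No uniformity is required. A memory is \emph{valid for $D$} if it arises from the initial memory of some $D_0$ by the routines for batches $B_1,\dots,B_t$, where $t\ge0$ and $D=D_0\triangle B_1\triangle\dots\triangle B_t$. In every such memory the output cells must hold the characteristic function of $\Q(D)$.

The \emph{rate} $\rho(\Q)$ is the infimum of $a/q$ over all $(a,q)$-machines for $\Q$. It is $\infty$ if there is no machine.
\end{definition}

We use three simple constructions. First, splitting batches turns an $(a,q)$-machine into a $(ja,jq)$-machine for any $j\ge1$. Second, polynomially many routines of cost $a$ can run in parallel on disjoint cells, at total cost $a$. Third, the content of a cell can \emph{select} one of polynomially many routines of cost $a$. For this, run all of them on separate copies of the memory and keep the right result by a lookup.

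\begin{lemma}\label{lem:tomachine}
\begin{enumerate}
\item Every query in $\DynS i$ or $\Delta\text{-}\DynS i$ has an $(i,1)$-machine.
\item Every query in $\DynCQ$ has a $(1,q)$-machine for every $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The memory has a cell for each possible tuple of each input and auxiliary relation, and some cells for intermediate results. The cell of a toggled fact selects whether an insertion or a deletion is simulated.

(a) One lookup evaluates a quantifier-free formula under all assignments. One maximum step evaluates a block of existential quantifiers. A universal block is evaluated in the same way between two negations, which are lookups. Thus all update formulas can be evaluated in parallel at cost $i$. Under $\Delta$-semantics, the last lookup also combines the old relation with the added and removed tuples.

(b) Fix a sequence of at most $q$ modifications, and substitute the update formulas repeatedly into each other. The modified input relations have quantifier-free definitions. All atoms of a conjunctive query occur positively. So the resulting state is defined in the original state by existential formulas, which can be evaluated at cost one.
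\end{proof}

The converse is less immediate, because a machine answers only after a complete batch, whereas a program must answer after every modification.

\begin{lemma}\label{lem:toprogram}
If $\Q$ has an $(a,q)$-machine with $a\le iq$, where $i\ge1$, then $\Q\in\DynS i$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be such a machine, padded so that $a=iq$. We first construct an $(i,1)$-machine $\mathcal M'$ that \emph{looks ahead}: for each fact, the answer after toggling it is available by a lookup before its routine is run.

The machine $\mathcal M'$ ignores empty batches and works in phases of $q$ facts. Let $\beta$ and $\gamma$ range over the sequences of at most $q$ facts, and let $D\beta$ be the result of toggling the facts of $\beta$ one after the other in $D$. The net effect of such a sequence is a batch, so $\mathcal M$ has a routine for it.

At the start of a phase with current database $D$, the machine holds for each $\beta$ a memory $F_\beta$ of $\mathcal M$ that is valid for $D\beta$. For the first phase these memories are part of the initial memory. During the phase they remain unchanged, and one cell records the sequence $\alpha$ of facts received so far. The current answer can be read from $F_\alpha$, and the answer after a further fact $f$ from $F_{\alpha f}$.

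Meanwhile, for all pairs $(\beta,\gamma)$ in parallel, $\mathcal M'$ applies the routine for $\gamma$ to a copy of $F_\beta$. Call the result $G_{\beta,\gamma}$. This computation has cost $iq$ and does not depend on the incoming facts. On each fact, $\mathcal M'$ performs the next $i$ of its maximum steps and the adjacent lookups, as selected by the length of $\alpha$. On the $q$th fact, the final lookup sets $F_\gamma:=G_{\alpha,\gamma}$ for all $\gamma$ and resets $\alpha$. This restores the invariant.

We now translate $\mathcal M'$ into a program. Cells, values and paths in decision trees are encoded by tuples. Built-in relations describe the order on values and all routines, with the toggled fact as a parameter. For $j\ge1$, call a memory \emph{$j$-definable} if the relation $\mathit{Val}(z,v)$, stating that cell $z$ holds $v$, has both a $\Sigma_j$-definition and a $\Pi_j$-definition. These definitions refer to the current state and the modified tuple. We make two observations.
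\begin{itemize}
\item A lookup preserves $j$-definability. Cell $z$ receives $v$ if and only if some path of its tree agrees with the memory and ends in $v$. Equivalently, every path that agrees with the memory ends in $v$. Agreement is a conjunction of constantly many $\mathit{Val}$-atoms. So the first condition is $\Sigma_j$ and the second is $\Pi_j$.
\item Apply a maximum step to a $j$-definable memory. Let $\mathit{Ge}(z,v)$ and $\mathit{Gt}(z,v)$ state that $z$ now holds a value $\ge v$ and $>v$, respectively. Both are $\Sigma_j$-definable, by quantifying over a cell in $A_z$ and its old value. The new memory is defined by $\mathit{Ge}\wedge\neg\mathit{Gt}$, so it is $(j+1)$-definable.
\end{itemize}

The program executes each routine $L_0M_1\cdots M_iL_i$ only up to $M_i$, and postpones $L_i$ to the next modification. It stores $\mathit{Ge}$ and $\mathit{Gt}$ for the memory after $M_i$, together with the fact that identifies $L_i$. Initially, it stores the initial memory in this form and a marker for the identity lookup.

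Consider the next modification. If it does not alter the database, the program changes nothing, and this case is recognized without quantifiers. Otherwise, the stored memory has a quantifier-free definition. The memory after the postponed lookup is therefore $1$-definable, where the stored fact is quantified in the same block as the path. By the two observations, the memory just before the new step $M_i$ is $i$-definable. Hence the new relations $\mathit{Ge}$ and $\mathit{Gt}$ have $\Sigma_i$ update formulas. Since $\mathcal M'$ looks ahead, the new query answer is obtained by a lookup from the $1$-definable memory, and so has a $\Sigma_1$ update formula.
\end{proof}

Theorem~\ref{thm:delta} follows from Lemmas~\ref{lem:tomachine} and~\ref{lem:toprogram} together with Theorem~\ref{thm:known}. The two lemmas also give the link between rates and levels.

\begin{corollary}\label{cor:rate}
Let $\Q$ be a query and $i\ge1$.
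\begin{enumerate}
\item $\Q\in\DynFO$ if and only if $\rho(\Q)<\infty$.
\item If $\rho(\Q)<i$ then $\Q\in\DynS i$, and if $\Q\in\DynS i$ then $\rho(\Q)\le i$.
\item If $\Q\in\DynCQ$ then $\rho(\Q)=0$.
\end{enumerate}
\end{corollary}

\subsection{Rescaling rates}

Packing lets one modification do the work of $k$ modifications.

\begin{definition}(Packing)
Let $k\ge1$. The packed schema has a symbol for each nonempty sequence of at most $k$ input symbols of $\Q$. Its arity is the sum of their arities. Thus a packed fact is a nonempty sequence of at most $k$ original facts. For a set $B$ of packed facts, let $\pi(B)$ be the set of original facts that occur an odd number of times in total in $B$. The \emph{packed query} is $\Q^{[k]}(B)=\Q(\pi(B))$.
\end{definition}

\begin{example}
For a graph query and $k=2$, the packed schema has a binary symbol $E_1$ and a $4$-ary symbol $E_2$. Inserting a new fact $E_2(a,b,c,d)$ toggles the edge $(a,b)$ and then the edge $(c,d)$ of the represented graph.
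\end{example}

\begin{lemma}\label{lem:pack}
$\rho(\Q^{[k]})=k\,\rho(\Q)$.
\end{lemma}
\begin{proof}
We have $\pi(B\triangle B')=\pi(B)\triangle\pi(B')$. A set of at most $q$ packed facts is mapped to a set of at most $kq$ original facts. An $(a,q)$-machine for $\Q$ gives a $(ka,kq)$-machine for $\Q$, and hence a $(ka,q)$-machine for $\Q^{[k]}$.

Conversely, every database is the image of a packed database, and every set of at most $kq$ original facts is the image of a set of at most $q$ packed facts. So an $(a,q)$-machine for $\Q^{[k]}$ gives an $(a,kq)$-machine for $\Q$.
\end{proof}

\begin{definition}(Duplication)
Let $p\ge1$. The input of the \emph{duplicated query} $\Q^{(p)}$ consists of $p$ databases over the schema of $\Q$ and a common domain. Its answer is $\Q(D)$ if all of them equal $D$, and is empty otherwise.
\end{definition}

Changing one fact in all copies takes $p$ modifications. However, these modifications may be interleaved with others and may be undone. In particular, the majority value of many facts can change in quick succession. The next proof handles this by following the copies only when more than two thirds of them agree.

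\begin{lemma}\label{lem:dup}
If $\Q$ has an $(a,1)$-machine, then for every $q\ge1$,
\[
\frac{\rho(\Q)}{3q}\;\le\;\rho(\Q^{(3q)})\;\le\;\frac{a+1}{q}.
\]
\end{lemma}
\begin{proof}
Let $p=3q$. A $(b,\ell)$-machine for $\Q^{(p)}$ gives a $(pb,p\ell)$-machine. Applying every toggle to all copies turns this into a $(pb,\ell)$-machine for $\Q$. This proves the first inequality.

For the second we construct an $(a+1,q)$-machine for $\Q^{(p)}$. It stores the $p$ copies, a further database $X$, and a memory of the given machine that is valid for $X$. For a fact $f$, let $e(f)$ be the number of copies that disagree with $X$ on $f$. Call $f$ \emph{urgent} if $e(f)>2q$. Initially $X$ is chosen by majority, so no fact is urgent.

The routine for a batch works as follows.
\begin{enumerate}
\item[(1)] A lookup applies the batch to the copies and writes a positive code for each urgent fact into a cell reserved for that fact. The cells of the other facts receive $0$. The lookup also marks the facts on which the copies disagree.
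\item[(2)] One maximum step finds an urgent fact, if there is one, and tests whether all copies agree.
\item[(3)] If an urgent fact was found, it is toggled in $X$ and the given machine is run on it. This has cost $a$.
\item[(4)] The output is $\Q(X)$ if all copies agree, and empty otherwise.
\end{enumerate}

It remains to show that $X$ equals the copies whenever they agree. Define
\[
\varphi(e)=|e-q|-q \qquad\text{and}\qquad \Phi=\sum_f\varphi(e(f)).
\]
For $0\le e\le3q$, we have $\varphi(e)\le0$ exactly if $e\le2q$. We claim that $\Phi\le0$ holds initially and after every batch. Initially no fact is urgent, so the claim holds. Step (1) increases $\Phi$ by at most $q$, since each toggle changes one value $e(f)$ by one. If no fact is urgent afterwards, all summands are at most $0$. Otherwise step (3) replaces some value $e>2q$ by $3q-e$, and
\[
\varphi(3q-e)=e-3q=\varphi(e)-q .
\]
So $\Phi$ decreases by $q$, which proves the claim.

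If all copies agree, each $e(f)$ is $0$ or $3q$. Since $\varphi(0)=0$ and $\varphi(3q)=q$, the inequality $\Phi\le0$ forces $e(f)=0$ for all $f$.
\end{proof}

In particular, a query is in $\DynFO$ if and only if one of its duplications is in $\DynCQn$. We can now prove the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two statements exclude each other. If every query in $\DynFO$ has rate $0$, then (a) holds by Corollary~\ref{cor:rate}.

Otherwise some $\Q\in\DynFO$ has positive rate. It has an $(a,1)$-machine for some $a$. Choose $q>a+1$ and let $\mathcal R=\Q^{(3q)}$. By Lemma~\ref{lem:dup} we have $0<\rho(\mathcal R)<1$. Hence $\mathcal R\in\DynS1\setminus\DynCQ$ by Corollary~\ref{cor:rate}.

Now let $i\ge1$. Since $0<\rho(\mathcal R)<1$, there is an integer $k$ with $i<k\,\rho(\mathcal R)<i+1$. By Lemma~\ref{lem:pack} and Corollary~\ref{cor:rate}, the query $\mathcal R^{[k]}$ is in $\DynS{i+1}\setminus\DynS i$. Thus (b) holds.
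\end{proof}

The proof also shows that (b) holds if and only if some query in $\DynFO$ has positive rate.

\section{From existential updates to DynFO}\label{sec:transfer}

We now show that lower bounds against $\DynCQn$ imply lower bounds against $\DynFO$. We use two Boolean queries.
\begin{itemize}
\item The input of $\Col$ is an undirected graph with coloured edges, given by a ternary relation, a set $U$ of colours and two sets $S,T$ of nodes. The query asks for a path from $S$ to $T$ all of whose edges have colours in $U$. It is in logspace \cite{Rei}.
\item The input of $\Alt$ is a directed graph with sets $A,U,S$ of nodes. The \emph{winning} nodes form the least set that contains $U$, each node outside $A$ with a winning successor, and each node in $A$ that has successors, all of them winning. The query asks whether $S$ contains a winning node. It is in polynomial time.
\end{itemize}
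A query $\Q$ is in $\mathrm L\poly$ if, for all $n$ and all tuples $\vec b$, the condition $\vec b\in\Q(D)$ is computed from the facts of $D$ by a deterministic branching program of size polynomial in $n$. The class $\mathrm P\poly$ is defined in the same way with circuits.

\begin{theorem}\label{thm:transfer}
The following statements are equivalent:
\begin{enumerate}
\item $\Col\in\DynFO$.
\item Every query in $\mathrm L\poly$ is in $\DynFO$.
\item Every query in $\mathrm L\poly$ is in $\DynCQn$.
\end{enumerate}
The same holds for $\Alt$ and $\mathrm P\poly$.
\end{theorem}

The equivalence of (a) and (b) is in essence the completeness result of \cite{MSVT,PI}. The new part is (c).

\begin{proof}
Clearly (c) implies (b), and (b) implies (a). Assume (a). We first show that every $\Q\in\mathrm L\poly$ satisfies
\begin{equation}\label{eq:complete}
\rho(\Q)\le2\,\rho(\Col).
\end{equation}
Fix $n$ and $\vec b$, and regard the corresponding branching program as an undirected graph. The two edges leaving a node that tests the fact $f$ get the colours $f$ and $\neg f$, according to the outcome they represent. Let $S$ contain the start node, $T$ the accepting sinks, and $U$ the literals that are true in $D$. Each inner node has exactly one outgoing edge with a colour in $U$, and the branching program is acyclic. So each connected component formed by these edges contains exactly one sink. Hence the instance is positive if and only if $\vec b\in\Q(D)$.

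Toggling a fact of $D$ toggles two facts of the instance. Running a machine for $\Col$ on the instances for all $\vec b$ in parallel therefore turns an $(a,2q)$-machine into an $(a,q)$-machine for $\Q$. This proves (\ref{eq:complete}).

The class $\mathrm L\poly$ is closed under packing, since a test of an original fact can be replaced by a subprogram that computes a parity of packed facts. Applying (\ref{eq:complete}) to $\Q^{[k]}$ and using Lemma~\ref{lem:pack}, we get
\[
k\,\rho(\Q)\le2\,\rho(\Col)<\infty\qquad\text{for all }k .
\]
Hence $\rho(\Q)=0$, and $\Q\in\DynCQn$ by Corollary~\ref{cor:rate}.

For $\mathrm P\poly$, push all negations of the circuit to the inputs, which at most doubles its size. The circuit becomes an instance of $\Alt$ with edges from gates to their arguments. The set $A$ contains the conjunction gates, $S$ the output gate, and $U$ the true literals and true constants. Again one toggle becomes two, and the rest of the proof is unchanged.
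\end{proof}

Every query in $\DynFO$ is in $\mathrm P\poly$: a circuit can start from the initial state for the empty database and insert the facts of its input one at a time. This gives the following consequence.

\begin{corollary}\label{cor:transfer}
If $\DynCQn\neq\DynFO$, or if any polynomial-time query is outside $\DynCQn$, then $\Alt\notin\DynFO$.
\end{corollary}

\section{Separation results}\label{sec:sep}

This section derives static consequences from each collapse. The first theorem concerns alternative (a) of the dichotomy.

\begin{theorem}\label{thm:speedup}
Suppose that $\DynCQn=\DynFO$. Then there is $\varepsilon>0$ with the following property. For every $b\ge1$, every single-output circuit with $m$ inputs, size $s\ge2$ and depth $d$ has an equivalent circuit of size at most $s^b$ and depth at most
\[
\max\{\,2d/b^{\varepsilon},\ m,\ b\log s\,\}.
\]
\end{theorem}

\begin{corollary}\label{cor:seq}
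Each of the following hypotheses implies that $\DynCQ\subsetneq\DynCQn\subsetneq\DynS2\subsetneq\cdots$ and that $\Alt\notin\DynFO$.
\begin{enumerate}
\item Some family of Boolean functions on $m$ bits has polynomial-size circuits of depth $d(m)$, where $d(m)/m\to\infty$, but for some constant $c>0$ it has no polynomial-size circuits of depth at most $c\,d(m)$ for all large $m$.
\item There are a constant $c>0$ and functions $f_m\colon\{0,1\}^m\to\{0,1\}^m$ with circuits of polynomial size and polylogarithmic depth, such that the $m^2$-fold iterates of $f_m$ have no circuits of quasi-polynomial size and depth $O(m^2/\log^c m)$.
\end{enumerate}
\end{corollary}

Hypothesis (a) says that at least one problem has a superlinear parallel time that is optimal up to a constant factor. The usual candidate for (b) is modular squaring, $(x,N)\mapsto(x^2\bmod N,N)$, which has logarithmic depth \cite{BCH}. Time-lock puzzles and verifiable delay functions rely on the sequentiality of such iterations on random inputs \cite{RSW,BBBF}. Here we need only worst-case hardness, against quasi-polynomial size, and up to polylogarithmic factors.

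The second theorem uses the parameterized classes of \cite{ADF,FG}. For such a class $\mathcal C$, let $\mathcal C\poly$ consist of the problems that have an fpt many-one reduction with advice to a problem in $\mathcal C$. The advice depends only on the input length $\ell$ and the parameter $k$, and has length $f(k)\,\ell^{O(1)}$ for a computable $f$. Let $\Dom$ be the first-order query
\[
\forall v\,\exists u\,\big(U(u)\wedge E(u,v)\big),
\]
which says that the set $U$ dominates the graph.

\begin{theorem}\label{thm:param}
\begin{enumerate}
\item If $\Dom\in\DynCQ$, then $\W2\subseteq\W1\poly$.
\item If $\DynCQ=\DynCQn$, then $\W t\subseteq\W1\poly$ for all $t$.
\item If $\DynQF=\DynCQ$, then $\W2\subseteq\W1\poly$.
\item If $\Col\in\DynFO$, then $\AW{SAT}\subseteq\AW{*}\poly$.
\item If $\Alt\in\DynFO$, then $\AW{P}\subseteq\AW{*}\poly$.
\end{enumerate}
\end{theorem}

\subsection{Alternation and parallel time}

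For Theorem~\ref{thm:speedup} we need a query that can evaluate a circuit of depth $d$ within $O(d)$ modifications, including those that enter the input. Repeating the input $d$ times would take too many modifications. We use an error-correcting code instead.

Sipser and Spielman \cite{SS} construct linear codes of constant rate in which a constant fraction of errors is corrected by circuits of polynomial size and logarithmic depth. By choosing a sufficiently large block length linear in $d$ and padding with zeros, we obtain an integer $\kappa\ge3$ and maps
\[
\enc_d\colon\{0,1\}^d\to\{0,1\}^{\kappa d}\qquad(d\ge2)
\]
with the following property. Circuits of size $d^{O(1)}$ and depth $O(\log d)$ compute $\enc_d(y)$ from $y$, and recover $y$ from any word within Hamming distance $d$ of $\enc_d(y)$.

Fix a schema $\sigma$ that describes a linear order and a single-output circuit whose gates are the domain elements. The inputs of the circuit are numbered along the order. Call $d\ge 2$ \emph{admissible} if $\log n\le d\le n/\kappa$. A \emph{$d$-circuit} is such an ordered circuit with exactly $d$ inputs and depth at most $d$.

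The input of our query consists of a unary relation $U$ and of $n$ copies of a $\sigma$-structure, indexed by an additional argument of each relation. For a $d$-circuit $C$ with admissible $d$ and for $y\in\{0,1\}^d$, define a database $D(C,y)$ as follows. All copies equal $C$, and $U$, read along the order, is $\enc_d(y)$ followed by zeros. The Boolean query $\Eval$ holds exactly for the databases $D(C,y)$ with $C(y)=1$. It is isomorphism-invariant and computable in polynomial time.

\begin{lemma}\label{lem:eval}
$\Eval\in\DynFO$.
\end{lemma}
\begin{proof}
For each admissible $d$ we define a circuit $K_d$ that reads a database. It takes the majority of the $n$ copies and checks that the result is a $d$-circuit $C$. It arranges $U$ along the order of $C$, decodes the first $\kappa d$ bits to a word $y$, and evaluates $C(y)$. It outputs $D(C,y)$ together with a flag, which is set if the check succeeded and $C(y)=1$.

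Majorities, counting, arranging, decoding and encoding take depth $O(\log n)$. Checking the depth of $C$ and evaluating $C$ take $O(d)$ rounds of constant depth. So $K_d$ has polynomial size and depth $O(d)$. Every flagged output satisfies $\Eval$. Conversely, suppose that the input differs in at most $d$ facts from $D(C,y)$, where $C$ is a $d$-circuit and $C(y)=1$. Since $d<n/2$, the majority is $C$, and the decoder returns $y$. So $K_d$ outputs $D(C,y)$ and sets the flag.

After inserting identity gates, $K_d$ splits into $d$ stages of constant depth, each reading only the outputs of the preceding stage. The constant is independent of $n$ and $d$. The program stores the outputs of all stages for all admissible $d$, and has the wiring built in. On a modification, it evaluates the first stage on the old database and every other stage on the stored output of its predecessor. This is a first-order update. The initialization fills the stages as if the database had never changed.

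The last stage then always holds the value of $K_d$ on the database from $d$ modifications ago. That database differs from the current one in at most $d$ facts. Hence $\Eval$ holds if and only if, for some admissible $d$, the output of $K_d$ is flagged and equals the current database. This condition is first-order in the updated relations, so it gives an update formula for the query symbol.
\end{proof}

\begin{lemma}\label{lem:half}
Suppose that $\rho(\Eval)=0$. Then there is $r\ge2$ such that every single-output circuit with $m$ inputs, size at most $s\ge2$ and depth $d\ge\max\{m,r\log s\}$ has an equivalent circuit of size at most $s^r$ and depth at most $d/2$.
\end{lemma}
\begin{proof}
Let $k=12\kappa$. By Lemma~\ref{lem:pack} and Corollary~\ref{cor:rate}, the query $\Eval^{[k]}$ has a $\Sigma_1$-program $\mathcal P$.

Consider a circuit as in the statement, and note that $d\le s$. Add unused inputs and gates to obtain a $d$-circuit $C$ on $n=\kappa s$ elements. If $r$ is large enough, then $d$ is admissible. Fix a packed database that consists of sequences of length one and represents $n$ copies of $C$ with $U=\emptyset$. The initial state of $\mathcal P$ for this database is hard-wired into the new circuit.

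The new circuit extends its input by zeros to $y\in\{0,1\}^d$ and computes $\enc_d(y)$. It cuts the codeword into $\lceil d/12\rceil$ blocks of at most $k$ bits. For each nonzero block it simulates one insertion, namely that of the sequence of $U$-facts at the positions where the block has a one. For a zero block it keeps the state. At the end the represented database is $D(C,y)$, so the query bit of $\mathcal P$ is $C(y)$.

For each of the at most $2^k$ contents of a block, every bit of the next state is a polynomial-size formula in disjunctive normal form over the current state. This is because the update formulas are existential. The case distinction on the content only adds literals and disjuncts. So each block contributes depth three, including negations, and the total depth is
\[
3\lceil d/12\rceil+O(\log d).
\]
Since $d\ge r$, this is at most $d/2$ for large $r$. The size is $n^{O(1)}$ with an exponent independent of $C$. It is therefore at most $s^r$ for large $r$.
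\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
By the proof of Theorem~\ref{thm:main}, the assumption implies that all queries in $\DynFO$ have rate $0$. So Lemma~\ref{lem:half} applies by Lemma~\ref{lem:eval}. Let $\varepsilon=1/\log r$ and $J=\lfloor\log_r b\rfloor$.

Apply Lemma~\ref{lem:half} $J$ times, stopping early if its condition on the depth fails. After $j$ applications the size is at most $s^{r^j}\le s^b$, and the depth is at most $d/2^j$. If we stop at some $j<J$, the depth is below $\max\{m,r^{j+1}\log s\}\le\max\{m,b\log s\}$. Otherwise it is at most $d/2^J\le2d/b^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seq}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:transfer}, it suffices to show that each hypothesis contradicts the conclusion of Theorem~\ref{thm:speedup}. For (a), choose a constant $b\ge1$ with $2/b^\varepsilon\le c$. For (b), the iterates have polynomial size and depth $O(m^2\log^e m)$ for some constant $e$. Apply the theorem to each output bit with $b=(\log m)^{(c+e)/\varepsilon}$.
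\end{proof}

The argument shows that either hypothesis implies $\rho(\Eval)>0$. The separating queries can then be obtained from $\Eval$ by duplication and packing. In particular, they are Boolean and computable in polynomial time.

\subsection{Negation and the parameterized hierarchies}

We use the following facts from \cite{FG}.
\begin{itemize}
\item Model checking, parameterized by the length of the sentence, is in $\W1$ for existential sentences and in $\AW{*}$ for first-order sentences.
\item The dominating set problem is $\W2$-complete. Every problem in $\W t$ fpt-reduces, for some fixed first-order sentence $\chi(X)$ with a relation variable $X$, to deciding whether a given structure satisfies $\chi$ for some $X$ with exactly $k$ tuples.
\item The following problem is complete for $\AW{SAT}$. The input is a propositional formula, a partition of its variables into blocks $X_1,\dots,X_l$, and positive integers $k_1,\dots,k_l$, whose sum $k$ is the parameter. The question is whether there is a $k_1$-subset of $X_1$ such that for all $k_2$-subsets of $X_2$, and so on alternately, setting exactly the chosen variables to true satisfies the formula. With circuits in place of formulas, the problem is complete for $\AW{P}$.
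\end{itemize}
The connection to dynamic programs is that $k$ modifications can be described by a formula whose length does not depend on the database.

\begin{lemma}\label{lem:unfold}
Let a program $\mathcal P$ maintain a Boolean query $\Q$, and let $X$ be an input symbol. From a database $D$ over $[n]$ one can compute a structure $\mathcal S_D$ over $[n]$ in polynomial time, with polynomial advice that depends only on $n$. From $k$ one can compute a first-order formula $\psi_k$ such that
\[
\mathcal S_D\models\psi_k(\vec a_1,\dots,\vec a_k)
\quad\Longleftrightarrow\quad
\Q\text{ holds for }D\cup\{X(\vec a_1),\dots,X(\vec a_k)\}.
\]
If the update formulas are conjunctive queries, then $\psi_k$ is existential.
\end{lemma}
\begin{proof}
The advice is the initial state for the empty database. Insert the facts of $D$ one at a time and let $\mathcal S_D$ be the resulting state. To obtain $\psi_k$, start with the query symbol. Then, $k$ times, replace each relation symbol by its definition after an insertion into $X$, using a fresh tuple of parameters each time. Existential positive formulas are closed under this substitution.
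\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
(a) Given a graph and $k\le n$, let $D$ consist of the graph, with a loop at every node, and $U=\emptyset$. There is a dominating set of size $k$ if and only if $\mathcal S_D$ satisfies the existential sentence that asks for distinct $x_1,\dots,x_k$ with $\psi_k(x_1,\dots,x_k)$. This is a reduction with advice to a problem in $\W1$. It can be composed with any fpt reduction by supplying the advice for all domain sizes that this reduction can produce.

(b) Regard $X$ as an input relation of the first-order query $\chi(X)$. By Theorem~\ref{thm:known} and the assumption, this query is in $\DynCQ$. Now argue as in (a), starting with $X=\emptyset$ and quantifying over $k$ distinct tuples.

(c) We show that the complement of $\Dom$ is in $\DynCQ$. Let $c(v)$ be the number of nodes $u$ with $U(u)\wedge E(u,v)$. A program stores the set $Z$ of nodes with $c(v)=0$, the binary relation $\{(v,c(v))\mid c(v)\ge1\}$, and the complements of $E$ and $U$. Inequality, the successor relation on $[n]$ and the element $1$ are built in.

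The two complements have positive quantifier-free updates. A modification changes each $c(v)$ by $-1$, $0$ or $1$, and each of the three cases is described by a positive quantifier-free formula over these relations. So all relations are updated by unions of conjunctive queries. The same holds for the query bit, which says that the updated $Z$ is nonempty. By Theorem~\ref{thm:known}, the complement of $\Dom$ is in $\DynCQ$.

If $\DynQF=\DynCQ$, then $\DynCQ$ is closed under complement. Thus $\Dom\in\DynCQ$, and (a) applies.

(d) Consider the query whose input describes a propositional formula and a set $U$ of variables. It asks whether the formula is true when exactly the variables in $U$ are true, and it is false on ill-formed inputs. This query is in logspace \cite{Lyn}, and hence in $\DynFO$ by Theorem~\ref{thm:transfer}.

Given an instance of the $\AW{SAT}$-complete problem, let $D$ describe its formula, with $U=\emptyset$. Expand $\mathcal S_D$ by unary relations for $X_1,\dots,X_l$. Prefix $\psi_k$ with $l$ alternating quantifier blocks, the first one existential, where block $j$ ranges over $k_j$ distinct elements of $X_j$. The resulting sentence holds if and only if the instance is positive, and its length is bounded by a computable function of $k$. This is a reduction with advice to first-order model checking.

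(e) Repeat the proof of (d) with circuits, whose evaluation is in polynomial time.
\end{proof}

The advice serves only to provide the initial state for the empty database. If the programs involved compute this state in polynomial time, Lemma~\ref{lem:unfold} needs no advice.

\section{Discussion and Future Work}\label{sec:discussion}

The infinitely many questions about adjacent levels of the dynamic alternation hierarchy are equivalent to a single one: does some query in $\DynFO$ have positive rate? If the answer is no, all circuits of superlinear depth can be sped up. Under either hypothesis of Corollary~\ref{cor:seq}, together with $\W2\not\subseteq\W1\poly$, every inclusion in the chain of the introduction is strict.

Unconditional separations remain open. By Theorem~\ref{thm:transfer}, it would suffice to find one polynomial-time query of positive rate in order to place $\Alt$ outside $\DynFO$. By the same theorem, lower bounds for polynomial-time queries against existential updates are as hard to prove as those against all of $\DynFO$. This argument does not apply to $\DynCQ$ and $\DynQF$, whose queries all have rate $0$, so these two classes may be more accessible.

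Packing increases the arity of the input schema, and we do not know whether the dichotomy holds for graph queries alone. It is also open whether the speed-up in Theorem~\ref{thm:speedup} conversely implies $\DynCQn=\DynFO$. Finally, it would be interesting to base a $\DynFO$ lower bound for a query as simple as the parity-exists query of \cite{VZ} on an established static hypothesis.

\end{document}
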